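\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}

\begin{document}

\title[Ranks in plane increasing trees]{Random plane increasing trees: the law of the highest rank and the threshold for independence of ranks}
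\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{plane increasing tree, rank, protection number, asymptotic independence, total variation distance}
\subjclass[2020]{05A16, 05C05, 05C80, 60C05, 60F05}

\begin{abstract}
The rank of a vertex is its distance to the nearest descendant leaf. B\'ona and Pittel proved that the ranks of a fixed number $r$ of random vertices in a random plane increasing tree of size $n$ are asymptotically independent, with a common distribution $\{c_k\}$. We prove that this holds in total variation if and only if $r=o(n/\sqrt{\log\log n})$, and we find the profile of the transition. We show that the probability of rank $k$ is $c_k(1+O(1/n))$ uniformly for $k\le n-3$, and that $c_k\sim 2/(2k+3)!!$. We determine both tails of the highest rank with relative error $O(1/n)$, uniformly for $2\le k\le n-3$. In particular, the highest rank is concentrated on two values, and a question of B\'ona and Pittel has a positive answer. We also find the exact almost sure range of its fluctuations as the tree grows.
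\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions and Background}
The {\em rank}, or protection number, of a vertex $v$ in a rooted tree is the distance from $v$ to the nearest leaf among $v$ and its descendants. Limiting proportions of vertices of a given rank are known for many random trees. Devroye and Janson \cite{DJ} derived them from the fringe distributions of Aldous \cite{Al}, and binary search trees were studied in detail in \cite{Bo,BP17}. Recently, Stepanyants, Krapivsky, Hartle and Krioukov \cite{SKHK} proved factorial decay for an unrooted version of the rank in recursive trees. The highest rank is well understood for conditioned Galton--Watson trees, through the work of Devroye, Goh and Zhao \cite{DGZ}, Heuberger, Selkirk and Wagner \cite{HSW}, and Kortchemski and Vetter \cite{KV}.

This paper is about {\em plane increasing trees}, which we just call trees. Such a tree is rooted and has vertex set $[n]$, its labels increase away from the root, and the children of each vertex are linearly ordered. A vertex with $d$ children has $d+1$ slots for a new child, so a tree on $[n]$ has $2n-1$ slots, and there are $t(n)=(2n-3)!!$ trees on $[n]$. Placing each new vertex in a uniformly random slot produces a process $T_1,T_2,\dots$ in which every $T_n$ is uniform. Limit laws for the numbers of subtrees of $T_n$ of a given size or shape can be found in \cite{Fu,HJS}.

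Let $X_k(n)$ be the number of vertices of rank $k$ in $T_n$, and let $\cR_n$ be the highest rank. Let $R_n(1),\dots,R_n(r)$ be the ranks of $r$ vertices drawn uniformly without replacement. B\'ona and Pittel \cite{BP} found a probability distribution $\{c_k\}$ such that, for {\em fixed} $k$, $r$ and $k_1,\dots,k_r$,
\begin{gather}
\E[X_k(n)]=nc_k\bigl(1+O(n^{-1})\bigr),\label{BP1}\\
\PP\bigl(R_n(1)=k_1,\dots,R_n(r)=k_r\bigr)=\bigl(1+O(n^{-1})\bigr)\prod_{i=1}^r c_{k_i}.\label{BP2}
\end{gather}
They showed that the tail of $R_n(1)$ decays faster than any exponential, uniformly in $n$. They also proved that
\begin{equation}\label{BP3}
\PP\Bigl(1-\eps\le \frac{\cR_n}{\log n/\log\log n}\le 1.5+\eps\Bigr)=1-O(n^{-0.99\eps}),
\end{equation}
stated that this ratio tends to $1$ in probability, and asked whether \eqref{BP3} holds with $1$ in place of $1.5$.

\subsection{Main Results}
We give sharp forms of all three statements. In Theorem \ref{mean} we prove that \eqref{BP1} holds uniformly for $0\le k\le n-3$, which is the largest possible range, and that
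\[
c_k=\om_k\bigl(1+k^{-1}+O(k^{-2})\bigr),\qquad \om_k:=\frac{2}{(2k+3)!!}.
\]
This also corrects the tail bound for $\{c_k\}$ stated in the arXiv version of \cite{BP}; see the note after Theorem \ref{mean}.

In Theorem \ref{max} we find constants $\theta_k\sim\om_k$ such that
\[
\PP(\cR_n<k)\approx e^{-(n-1/2)\theta_k},\qquad \PP(\cR_n\ge k)\approx 1-e^{-(n-1/2)\theta_k},
\]
both with relative error $O(n^{-1})$, uniformly for $2\le k\le n-3$. It follows that $\cR_n$ is concentrated on two values, and that $1.5$ can indeed be replaced by $1$ in \eqref{BP3}. Along the process $\{T_n\}$ the fluctuations are wider. For an explicit sequence $\kappa_n$, Theorem \ref{as} shows that almost surely
\[
\liminf(\cR_n-\kappa_n)=-1,\qquad \limsup(\cR_n-\kappa_n)=2.
\]

Finally, we determine how large $r$ can be before independence fails. Let $d_n(r)$ be the total variation distance between $(R_n(1),\dots,R_n(r))$ and $r$ independent variables with distribution $\{c_k\}$. Theorem \ref{indep} states that, uniformly for $1\le r\le n$,
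\[
d_n(r)=\erf\Bigl(\frac{r\sqrt{\log\log n}}{4n}\Bigr)+o(1),\qquad \erf(x):=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du.
\]
So $r=o(n)$ is not enough. The reason is that a vertex of rank $k$ has a child of rank $k-1$. This gives $X_{k-1}(n)$ and $X_k(n)$ a correlation of about $(2k)^{-1/2}$, and the squares of these correlations add up to about $\frac12\log\log n$.

\section{Counting fringe subtrees and trees with restricted ranks}

{\bf Notation.} Constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ depend only on parameters that are declared fixed. The {\em fringe subtree} $T_n^v$ consists of $v$ and its descendants, and $N_s(n)$ is the number of fringe subtrees with $s$ vertices. A {\em class} $\cA$ is a set of shapes, that is, of unlabeled non-plane rooted trees. Let $X_\cA(n)$ be the number of fringe subtrees with shape in $\cA$, let $p_\cA(s)$ be the probability that $T_s$ has shape in $\cA$, and put
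\[
\pi(\cA)=\sum_{s\ge1}p_\cA(s),\qquad c(\cA)=\sum_{s\ge1}\frac{2p_\cA(s)}{4s^2-1}.
\]
For the class of trees whose root has rank $k$ we write $p_k(s)$ and $c_k$. Proposition \ref{first} shows that this agrees with \eqref{BP1}, and clearly $\sum_kc_k=1$. We often omit the argument $n$.

\subsection{First and second moments}
A fringe subtree can be replaced by any other tree on the same labels. So, if we condition on the label sets and positions of some disjoint fringe subtrees, and on everything outside them, these subtrees are independent and uniform. We call this the {\em replacement property}. Cai and Devroye \cite{CD} use the same device for Galton--Watson trees. The first formula below is known, see \cite{Fu}.

\begin{proposition}\label{first}
For $s<n$ we have $\E[N_s(n)]=(2n-1)/(4s^2-1)$. For every class $\cA$ we have $\E[X_\cA]=\sum_sp_\cA(s)\E[N_s]$, and
\begin{equation}\label{eq:first}
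\bigl|\E[X_\cA(n)]-(n-\tfrac12)c(\cA)\bigr|\le\sup_{s\ge n}p_\cA(s).
\end{equation}
\end{proposition}

\begin{proof}
A fringe subtree of size $s$ contains $2s-1$ slots. Hence, for $2\le s\le n$,
\[
\E[N_s(n+1)-N_s(n)]=\frac{(2s-3)\E[N_{s-1}(n)]-(2s-1)\E[N_s(n)]}{2n-1},
\]
while for $s=1$ the increment is $1-\E[N_1(n)]/(2n-1)$. Since $N_n(n)=1$, the first formula follows by induction on $n$. The second one follows from the replacement property. Thus the difference in \eqref{eq:first} equals $p_\cA(n)-\sum_{s\ge n}\frac{2n-1}{4s^2-1}p_\cA(s)$, and the weights in this sum add up to $1/2$.
\end{proof}

\begin{lemma}\label{ES}
We have $\Var N_s\le 2n$ and $\Var X_k=O((k+1)^2n)$. If a function $f$ of shapes satisfies $|f|\le1$ and vanishes on shapes with more than $s$ vertices, then $\Var\sum_vf(T_n^v)=O(s^2n)$.
\end{lemma}

\begin{proof}
We use the standard copying description of preferential attachment. Independently for each $m\ge2$, choose uniformly one of the $2m-3$ instructions ``become a child of $j$'' ($1\le j<m$) and ``become a sibling of $j$'' ($2\le j<m$). This generates $T_n$ up to the order of children.

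Let us change the instruction of $m$, so that its parent changes from $x$ to $y$. The vertices linked to $m$ by a chain of sibling instructions move from $x$ to $y$ as well, and all other vertices keep their parents. So only $x$ and $y$ change their sets of children, and $T_n^v$ can change only if $v$ lies on the path from the root to $x$ or to $y$. These two paths are the same in both trees, as $x,y<m$. Sizes of fringe subtrees strictly decrease along each path. Therefore $N_s$ changes by at most $2$, and $\sum_vf(T_n^v)$ by at most $4s$. The property of having rank $k$ can change only within distance $k$ above $x$ or $y$, so $X_k$ changes by at most $2k+2$. By the Efron--Stein inequality \cite{St}, a quantity that changes by at most $b$ has variance at most $b^2n/2$.
\end{proof}

Call a pair of vertices $(u,v)$ {\em nested} if one of $T_n^u$, $T_n^v$ contains the other; this includes $u=v$. Let $\nu(\cA,\cB)$ be the expected number of nested pairs with $T_n^u\in\cA$ and $T_n^v\in\cB$.

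\begin{lemma}\label{cov}
We have $|\Cov(X_\cA,X_\cB)-\nu(\cA,\cB)|\le 3n\,\pi(\cA)\pi(\cB)$.
\end{lemma}

\begin{proof}
Let $D_{ab}$ be the expected number of ordered pairs of disjoint fringe subtrees of sizes $a$ and $b$. By the replacement property,
\[
\Cov(X_\cA,X_\cB)-\nu(\cA,\cB)=\sum_{a,b}p_\cA(a)p_\cB(b)\bigl(D_{ab}-\E[N_a]\E[N_b]\bigr).
\]
In a nested pair of given sizes the smaller subtree determines the larger one, so $0\le\E[N_aN_b]-D_{ab}\le n$. Also, $|\Cov(N_a,N_b)|\le2n$ by Lemma \ref{ES}.
\end{proof}

\subsection{Trees with a root of high rank}
Let $b_{\ge k}(s)$ count the trees on $[s]$ whose root has rank at least $k$, and let $B_{\ge k}(z)=\sum_sb_{\ge k}(s)z^s/s!$. Put $\psi(x)=x/(1-x)$. Removing the root gives, as in \cite{BP},
\begin{equation}\label{Brec}
B_{\ge0}(z)=T(z):=1-\sqrt{1-2z},\qquad B_{\ge k+1}'(z)=\psi(B_{\ge k}(z)).
\end{equation}
Note that $b_{\ge k}(s)=0$ for $s\le k$, and that $t(m)/m!=\Theta(2^mm^{-3/2})$.

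\begin{lemma}\label{root}
For $s>k\ge1$ we have $b_{\ge k}(s)=O(t(s-k+1))$.
\end{lemma}

\begin{proof}
On $[0,1/2]$ we have $B_{\ge1}(x)=T(x)-x\le x$, so $B_{\ge k+1}'\le2B_{\ge k}$ there for $k\ge1$. By induction, $B_{\ge k}(x)\le 2^{k-1}x^k/k!$. In particular, $\beta_k:=B_{\ge k}(1/2)\le1/(2\,k!)$.

Given $k$, put $w(s)=t(s-k+1)/(2^ss!)$ for $s>k$. We have
\[
s/k\le s-k+1\le s,\qquad (s/e)^{k-1}\le \frac{s!}{(s-k+1)!}\le s^{k-1}.
\]
So $2^ks^{k+1/2}w(s)$ is bounded away from zero, and is $O(k^{3/2}e^k)$. Hence, for an absolute constant $C$,
\[
w(a)\le C3^k(s/a)^{k+1}w(s),\qquad k<a\le s.
\]
Suppose that $b_{\ge k}(s)\le C_kt(s-k+1)$ for all $s>k$; we can take $C_1=1$. A composition of $s$ into $m$ parts has a part $a\ge s/m$, whence
\[
2^{-s}[z^s]B_{\ge k}^m\le m\beta_k^{m-1}\max_{s/m\le a\le s}2^{-a}[z^a]B_{\ge k}\le C3^km^{k+2}\beta_k^{m-1}C_kw(s).
\]
We use this for $m\ge2$ in \eqref{Brec}, and obtain
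\[
b_{\ge k+1}(s+1)\le C_k(1+e_k)\,t(s-k+1),\qquad e_k:=C3^k\sum_{m\ge2}m^{k+2}\beta_k^{m-1}.
\]
So we can take $C_{k+1}=C_k(1+e_k)$. Every $e_k$ is finite, and $m\le2^{m-1}$ shows that $e_k=O(6^k/k!)$. Thus the $C_k$ are bounded.
\end{proof}

\begin{corollary}\label{tail}
For every fixed $i\ge1$, uniformly for $k\ge3$,
\[
\sum_{s\ge k+i}p_k(s)=O(k^{3-i}\om_k).
\]
\end{corollary}

\begin{proof}
Put $u_j=(2j-1)!!/(2k+2j-5)!!$. By Lemma \ref{root}, $p_k(k+j)$ is at most a constant times
\[
\frac{(2j-1)!!}{(2k+2j-3)!!}=\frac{u_j-u_{j+1}}{2k-4}.
\]
The sum over $j\ge i$ is therefore $O(u_i/k)=O(k^{3-i}\om_k)$.
\end{proof}

\subsection{Trees without vertices of high rank}
The system \eqref{sys} below is a differential counterpart of the one used in \cite{HSW} for simply generated trees. We need an error term that is uniform in $k$ and decays with $k$.

\begin{proposition}\label{sing}
There are constants $\log 2\ge\theta_2\ge\theta_3\ge\dots\ge0$ such that, uniformly for $k\ge2$ and $n\ge3$,
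\[
\PP(\cR_n<k)=e^{-(n-1/2)\theta_k}\bigl(1+O(5^k\om_k/n)\bigr).
\]
\end{proposition}

\begin{proof}
{\bf (a)} For $0\le j<k$, let $G_j(z)$ be the exponential generating function of the trees in which all ranks are below $k$ and the root has rank at least $j$. Put $F=G_0$ and $h=\psi(G_{k-1})$. For $j\ge1$, a root has rank in $[j,k-1]$ exactly when it has children, all of rank at least $j-1$, but not all of rank at least $k-1$. Therefore
\begin{equation}\label{sys}
G_j'=\psi(G_{j-1})-h\quad(1\le j<k),\qquad F=G_1+z,\qquad F'=\frac1{1-F}-h.
\end{equation}
Let $\rho\ge1/2$ be the radius of convergence of $F$, and let $\theta_k=\log(2\rho)$. Clearly $\theta_k$ does not increase with $k$.

Considering the trees in which the first child of the root is a leaf, we see that $F'$ dominates $z\sum_{m\ge0}F^m$ coefficientwise. So $x\le F(x)<1$ for $0<x<\rho$. It follows that $\rho\le F(\rho)\le1$, and that $G_j(\rho)\le1-\rho\le1/2$ for $j\ge1$. If $F(\rho)<1$, then the system \eqref{sys} is regular at $z=\rho$, and $F$ continues analytically past $\rho$. This contradicts Pringsheim's theorem, so $F(\rho)=1$.

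Put $g_j=G_j(\rho)$ for $j\ge1$, and $g_j=1$ for $j\le0$. For $j\ge2$ we have $G_j'\le2G_{j-1}$ on $[0,\rho)$. Hence $g_j\le2^j/(j-1)!$ for $j\ge1$. Since $\om_k\ge2^{-k-1}/(k+2)!$, we obtain
\[
g_{k-1}\le g_{k-2}\le g_{k-3}=O(\delta),\qquad \delta:=5^k\om_k=O(1).
\]

{\bf (b)} From now on $|z|<\rho$, and integrals are taken along line segments. Put $V=1-F$ and $S=\sqrt{2(\rho-z)}$, so that $|S|\le2$ and $|\arg S|\le\pi/4$. We have $h=O(\delta)$, $V'=-1/V+h$ and $V(\rho)=0$. Thus
\begin{equation}\label{VS}
V^2-S^2=-2\int_z^\rho V(\xi)h(\xi)\,d\xi.
\end{equation}
As $|V|\le2$, this gives first $V=O(|S|)$, and then $V^2-S^2=O(\delta|S|^3)$. The coefficients of $F$ are nonnegative and $[z]F=1$, so
\[
\operatorname{Re}V\ge\operatorname{Re}(\rho-z)\ge|\rho-z|^2/(2\rho)\ge|S|^4/8.
\]
Hence $|V+S|\ge|S|/\sqrt2$, and $V-S=O(\delta|S|^2)$. Using the last estimate for small $|S|$, and $|V|\ge|S|^4/8$ otherwise, we get $|V|=\Theta(|S|)$ in the whole disc.

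By \eqref{sys} we now have $G_j'=O(g_{j-1}/|S|)$ for $0\le j<k$. So $h'=\psi'(G_{k-1})G_{k-1}'=O(\delta/|S|)$. Next, $\psi'(G_{k-2})=O(|S|^{-2})$, even for $k=2$. Therefore
\begin{align*}
G_{k-1}''&=\psi'(G_{k-2})G_{k-2}'-h'=O(\delta|S|^{-3}),\\
h''&=\psi''(G_{k-1})(G_{k-1}')^2+\psi'(G_{k-1})G_{k-1}''=O(\delta|S|^{-3}).
\end{align*}
Integrating $h'$ gives $h=h(\rho)+O(\delta|S|)$. We substitute this into \eqref{VS} and use $\int_z^\rho S\,d\xi=S^3/3$. The result is $V^2-S^2=-\frac23h(\rho)S^3+O(\delta|S|^4)$, so that
\begin{equation}\label{ratio}
S/V=1+\tfrac13h(\rho)S+O(\delta|S|^2).
\end{equation}

{\bf (c)} We have $S'''=-3S^{-5}$, and differentiating $V'=-1/V+h$ twice gives
\[
V'''=-3V^{-5}+5hV^{-4}-2h^2V^{-3}+h'V^{-2}+h''.
\]
The last three terms are $O(\delta|S|^{-3})$. Up to the same error, \eqref{ratio} shows that the first term is $-3S^{-5}-5h(\rho)S^{-4}$, and the second is $5h(\rho)S^{-4}$. Hence
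\[
(V-S)'''=O(\delta|\rho-z|^{-3/2}).
\]
Cauchy's formula on the circle $|z|=\rho(1-1/n)$ yields
\[
n^3[z^n](V-S)=O\Bigl(\delta\rho^{-n}\int_0^\pi(n^{-1}+u)^{-3/2}du\Bigr)=O(\delta\rho^{-n}n^{1/2}).
\]
On the other hand, $-[z^n]S=(2\rho)^{1/2-n}[z^n]T=\Theta(\rho^{-n}n^{-3/2})$. Since $\PP(\cR_n<k)=-[z^n]V/[z^n]T$, the claim follows.
\end{proof}

\section{Uniform asymptotics for the random tree $T_n$}

We first estimate the means and covariances of the rank counts. We then apply these estimates to the highest rank, and to large samples of vertices.

\subsection{Individual vertices}

\begin{theorem}\label{mean}
Uniformly for $0\le k\le n-3$,
\[
\E[X_k(n)]=nc_k\bigl(1+O(n^{-1})\bigr).
\]
Moreover, $c_k\ge\om_k$ for all $k$, and $c_k=\om_k\bigl(1+k^{-1}+O(k^{-2})\bigr)$ for $k\ge1$.
\end{theorem}

\begin{proof}
The only tree of size $k+1$ with a root of rank $k$ is the path. For $k\ge1$ there are two such trees of size $k+2$: a path with $k$ vertices followed by two leaves, in either order. So the terms $s=k+1$ and $s=k+2$ of $c_k=\sum_s2p_k(s)/(4s^2-1)$ equal $\om_k$ and $2\om_k/(2k+5)$. By Corollary \ref{tail} with $i=3$, the other terms add up to $O(k^{-2}\om_k)$. The same corollary shows that the right-hand side of \eqref{eq:first} is $O(\om_k)$ if $n\ge k+3$. For $k\le2$ both bounds are trivial.
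\end{proof}

{\bf Note.} The range cannot be extended, since
\begin{equation}\label{edge}
\E[X_{n-2}(n)]=\frac3{(2n-3)!!}\sim3nc_{n-2},\qquad \E[X_{n-1}(n)]=\frac1{(2n-3)!!}.
\end{equation}
The theorem gives $1-\sum_{j\le k}c_j\sim2/(2k+5)!!$. The arXiv version of \cite{BP} states the upper bound $3^{k+1}/(2k+1)!$ for this tail. That bound cannot hold for $k\ge8$, where it is smaller than the contribution $\om_{k+1}$ of paths alone.

\medskip
{\bf Notation.} Put $\la_k=nc_k$. Call a vertex $v$ of rank $k$ {\em compact} if $T_n^v$ has at most $2k+1$ vertices, and let $L_k=L_k(n)$ count such vertices. By Corollary \ref{tail},
\[
\pi_k:=\sum_{s\le2k+1}p_k(s)=O\bigl((k+1)^2c_k\bigr).
\]
{\em A compact vertex $v$ of rank $k$ has no proper descendant $u$ of rank at least $k$.} Indeed, the ranks along a shortest path from $v$ down to a leaf are $k,k-1,\dots,0$. So this path would be disjoint from $T_n^u$, and $T_n^v$ would have at least $2k+2$ vertices.

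\begin{lemma}\label{second}
Uniformly for $0\le j\le k$ and $n\ge2k+3$,
\begin{align}
\Var(X_k-L_k)&=O\bigl(\la_k/(k+1)^2\bigr),\label{rem}\\
\Cov(L_j,L_k)&=\la_k\bigl(1+O(1/(k+1))\bigr)+O(n\pi_j\pi_k).\label{covL}
\end{align}
Consequently, $\E[(X_k-\la_k)^2]=O(\la_k)$.
\end{lemma}

\begin{proof}
For $k\le2$ both estimates follow from Lemma \ref{ES}. Let $k\ge3$, and let $\cA$ be the class counted by $X_k-L_k$. Its members have at least $2k+2\ge k+5$ vertices, so $\pi(\cA)=O(k^{-2}\om_k)$. Since $sN_s\le n$,
\[
\nu(\cA,\cA)\le2\sum_ssp_\cA(s)\E[N_s]\le2n\pi(\cA).
\]
Now Lemma \ref{cov} gives \eqref{rem}.

In a nested pair of compact vertices of ranks $j\le k$, the fringe subtree of the latter contains the former. If this subtree has size $s$, it has at most $s-k$ vertices of rank $j$, because each of the ranks $0,\dots,k$ occurs in it. If $s=k+1$, it has exactly one, which is compact. So the expected number of these pairs is
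\[
(n-\tfrac12)\om_k+O\Bigl(\sum_{s=k+2}^{2k+1}(s-k)p_k(s)\frac n{s^2}\Bigr)=\la_k\bigl(1+O(1/k)\bigr).
\]
Here we used Corollary \ref{tail} with $i=2$ for the first term of the sum, and with $i=3$ for the others. Lemma \ref{cov} gives \eqref{covL}. The last claim follows from \eqref{rem}, \eqref{covL} and Theorem \ref{mean}.
\end{proof}

\subsection{The highest rank $\cR_n$}

\begin{theorem}\label{max}
The constants $\theta_k$ are positive, and $\theta_k=\om_k\bigl(1+k^{-1}+O(k^{-2})\bigr)$. Uniformly for $2\le k\le n-3$,
\begin{align*}
\PP(\cR_n<k)&=e^{-(n-1/2)\theta_k}\bigl(1+O(n^{-1})\bigr),\\
\PP(\cR_n\ge k)&=\bigl(1-e^{-(n-1/2)\theta_k}\bigr)\bigl(1+O(n^{-1})\bigr).
\end{align*}
\end{theorem}

\begin{proof}
The formula for $\PP(\cR_n<k)$ is contained in Proposition \ref{sing}.

{\bf (a)} Let $3\le k\le n-3$. Let $\cA$ be the class of trees in which the root is the only vertex of rank at least $k$. Put $M=X_\cA$ and $c_k'=c(\cA)$. Then $\cR_n\ge k$ if and only if $M\ge1$. The vertices counted by $M$ have rank exactly $k$, and they include the compact ones. So, by Corollary \ref{tail} and \eqref{eq:first},
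\[
c_k'=c_k+O(k^{-2}\om_k),\qquad \E[M]=nc_k'\bigl(1+O(n^{-1})\bigr).
\]
The fringe subtrees of these vertices are disjoint. By the replacement property, $\E[M(M-1)]\le n^2\pi(\cA)^2=O(n^2k^4\om_k^2)$. The Bonferroni inequalities give
\begin{equation}\label{bonf}
\PP(\cR_n\ge k)=nc_k'\bigl(1+O(n^{-1}+nk^4\om_k)\bigr).
\end{equation}

{\bf (b)} For large $k$, we evaluate $-\log\PP(\cR_m<k)$ at $m=\lceil\om_k^{-1/2}\rceil$ both by Proposition \ref{sing} and by \eqref{bonf}. This gives
\[
(m-\tfrac12)\theta_k+O(5^k\om_k/m)=mc_k'\bigl(1+O(k^4\om_k^{1/2})\bigr).
\]
Therefore
\begin{equation}\label{theta}
\theta_k=c_k'\bigl(1+O(\om_k^{1/3})\bigr),
\end{equation}
which proves the expansion of $\theta_k$. By monotonicity, $\theta_k=\Theta(\om_k)$ for all $k\ge2$.

{\bf (c)} Put $\mu=(n-\frac12)\theta_k$. Since $1-e^{-\mu}\ge\mu e^{-\mu}$, Proposition \ref{sing} gives
\[
\PP(\cR_n\ge k)=(1-e^{-\mu})\bigl(1+O(5^k/n^2)\bigr).
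\]
This suffices if $5^k\le25n$. Otherwise $k\ge3$ and $k^4\om_k=O(n^{-3})$. Then, by \eqref{bonf} and \eqref{theta}, both $\PP(\cR_n\ge k)$ and $1-e^{-\mu}$ equal $nc_k'(1+O(n^{-1}))$.
\end{proof}

{\bf Notation.} The function $\Lambda(x)=2^{x+1}\Gamma(x+5/2)/\sqrt\pi$ increases for $x\ge0$, and $\Lambda(k)=1/\om_k$. For $n\ge2$, define $\kappa_n$ by $\Lambda(\kappa_n)=n$. By Stirling's formula, as $x\to\infty$ with $y$ bounded,
\begin{equation}\label{Lam}
\log\Lambda(x)=x\log x+O(x),\qquad \Lambda(x+y)\sim(2x)^y\Lambda(x).
\end{equation}
In particular, $\kappa_n\sim\log n/\log\log n$.

\begin{corollary}\label{two}
Let $m$ be an integer nearest to $\kappa_n$. Then
\[
\PP(\cR_n=m-1)=e^{-n\om_m}+o(1),\qquad \PP(\cR_n=m)=1-e^{-n\om_m}+o(1).
\]
Furthermore, for fixed $\eps\in(0,1)$,
\begin{align*}
\PP\bigl(\cR_n\ge(1+\eps)\log n/\log\log n\bigr)&=n^{-\eps+o(1)},\\
\PP\bigl(\cR_n\le(1-\eps)\log n/\log\log n\bigr)&=\exp\bigl(-n^{\eps+o(1)}\bigr).
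\end{align*}
\end{corollary}

\begin{proof}
By \eqref{Lam}, $n\theta_{m-1}\to\infty$ and $n\theta_{m+1}\to0$. Also, $n\theta_k=n^{\mp\eps+o(1)}$ if $k\sim(1\pm\eps)\log n/\log\log n$. Now apply Theorem \ref{max}.
\end{proof}

This answers the question about \eqref{BP3}. We turn to the whole process $\{T_n\}$.

\begin{theorem}\label{as}
Almost surely,
\[
\liminf_{n\to\infty}(\cR_n-\kappa_n)=-1,\qquad\limsup_{n\to\infty}(\cR_n-\kappa_n)=2.
\]
\end{theorem}

\begin{proof}
Fix $\alpha\in(0,1)$, put $n(y)=\lceil\Lambda(y)\rceil$, and let $k$ be large. A new vertex raises the rank of $v$ only if it is attached to the unique nearest leaf of $T_m^v$, and then the rank grows by one. A leaf has one slot, so
\begin{equation}\label{up}
\PP(\cR_m<k\le\cR_{m+1})\le\frac{\E[X_{k-1}(m)\,\mathbf 1(\cR_m<k)]}{2m-1}.
\end{equation}

{\bf (a)} By \eqref{up}, \eqref{edge} and Theorem \ref{mean}, $\PP(\max_{m\le n}\cR_m\ge k)=O((n+k)\om_{k-1})$. For $n=n(k-2-\alpha)$ this is $O(k^{-1-\alpha})$. The Borel--Cantelli lemma gives $\limsup(\cR_n-\kappa_n)\le2+\alpha$.

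{\bf (b)} Let $n=n(k+\alpha)$ and $\ell=\lfloor n/k\rfloor$. Consider the $k$ periods of $\ell$ steps each that follow time $n$. They end by time $2n$, and periods belonging to different $k$ are disjoint. Call a period {\em good} if at its start some fringe subtree is a path with $k+1$ vertices. The number of such subtrees has mean $\Theta(k^\alpha)$, and variance $O(k^\alpha)$ by Lemma \ref{cov}. So the number $J_k$ of periods that are not good has mean $O(k^{1-\alpha})$, and $\sum_kJ_k/k^2<\infty$ almost surely.

Call a period {\em successful} if at its end some vertex has rank $k+2$. Given the past, a good period is successful with probability at least
\[
\binom\ell2(4n)^{-2}\Bigl(1-\frac{2k+5}{2n-1}\Bigr)^\ell=\Theta(k^{-2}).
\]
Indeed, it suffices that exactly two new vertices join a chosen path, each at its current end. Since $\sum_k(k-J_k)/k^2=\infty$, L\'evy's conditional Borel--Cantelli lemma shows that infinitely many periods are successful. As $\kappa_{2n}=k+\alpha+o(1)$, we obtain $\limsup(\cR_n-\kappa_n)\ge2-\alpha$.

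{\bf (c)} Let $I_k=[n(k+\alpha),n(k+1+\alpha)]$. For $m\in I_k$, Theorem \ref{max} and Lemma \ref{second} give
\[
\PP(\cR_m<k)=O(e^{-k^\alpha}),\qquad\E[X_{k-1}(m)^2]=O(m^2\om_{k-1}^2).
\]
If $\cR_m<k$ somewhere in $I_k$, then either this holds at the right endpoint, or the event in \eqref{up} occurs for some $m\in I_k$. By the Cauchy--Schwarz inequality, the total probability is $O(k^3e^{-k^\alpha/2})$, which is summable. Hence $\liminf(\cR_n-\kappa_n)\ge-1-\alpha$.

{\bf (d)} By Theorem \ref{max}, $\PP(\cR_{n(k-\alpha)}\le k-1)\to1$. So almost surely infinitely many of these events occur, and $\liminf(\cR_n-\kappa_n)\le-1+\alpha$. It remains to let $\alpha\to0$.
\end{proof}

\subsection{Samples of $r$ vertices}

\begin{theorem}\label{indep}
We have
\[
\lim_{n\to\infty}\ \max_{1\le r\le n}\Bigl|d_n(r)-\erf\Bigl(\frac{r\sqrt{\log\log n}}{4n}\Bigr)\Bigr|=0.
\]
In particular, $d_n(r)\to0$ if and only if $r=o(n/\sqrt{\log\log n})$.
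\end{theorem}

We will see that sampling a fraction $\eps$ of the vertices amounts to shrinking the normalized rank counts and adding Gaussian noise. So we treat that operation first.

\medskip
{\bf Notation.} Fix $x>0$, and put $\eps=x/\sqrt{\log\log n}$ and $K=\lfloor\kappa_n\rfloor-5$. Then $\eps^2\log K\to x^2$, and $\la_k\ge n\om_K\ge K^5$ for $k\le K$. Define $\xi\in\mathbb R^{K+1}$ by
\[
\xi_k=(X_k-\la_k)/\sqrt{\la_k},\qquad 0\le k\le K.
\]
Let $Z$ be a standard normal vector in $\mathbb R^{K+1}$, independent of $T_n$. We write $\cN$ for normal laws, $\dtv$ for total variation distance, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace norm and the Hilbert--Schmidt norm of a matrix.

\begin{lemma}\label{gauss}
As $n\to\infty$, we have $\dtv(\sqrt\eps\,\xi+\sqrt{1-\eps}\,Z,\ Z)\to\erf(x/4)$.
\end{lemma}

\begin{proof}
{\bf (a)} Put $s=2K+1$. Call the maximal fringe subtrees with at most $s$ vertices {\em blocks}. Let $\cF$ record their label sets and positions, and everything outside them. Given $\cF$, the blocks are independent and uniform. They contain all compact vertices of rank at most $K$. Applying Proposition \ref{first} within each block, we get $\E[L_k|\cF]=\sum_{a\le2k+1}p_k(a)\E[N_a|\cF]$. So, by Lemma \ref{ES},
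\begin{equation}\label{condmean}
\sum_{k\le K}\frac{\Var\E[L_k|\cF]}{\la_k}\le\sum_{k\le K}\frac{2\pi_k^2}{c_k}=O(1).
\end{equation}
Put $\eta_k=(L_k-\E[L_k|\cF])/\sqrt{\la_k}$. By \eqref{rem}, \eqref{condmean} and Theorem \ref{mean}, $\E|\xi-\eta|^2=O(1)$. Two normal laws with identity covariance are no farther apart in total variation than their means are in norm. Conditioning on $T_n$, we obtain
\begin{equation}\label{xieta}
\dtv(\sqrt\eps\,\xi+\sqrt{1-\eps}\,Z,\ \sqrt\eps\,\eta+\sqrt{1-\eps}\,Z)=O(\sqrt\eps).
\end{equation}

{\bf (b)} Let $\Sigma_\cF$ be the covariance matrix of $\eta$ given $\cF$, and let $\Sigma=\E[\Sigma_\cF]$. By \eqref{covL}, $\tr\Sigma=O(K)$. For a Borel set $D$, put
\[
\phi(y)=\PP(\sqrt\eps\,y+\sqrt{1-\eps}\,Z\in D).
\]
Differentiating the normal density shows that, for $\eps\le1/2$, the second and third derivatives of $\phi$ along any unit vector are bounded by an absolute constant.

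Given $\cF$, the vector $\eta$ is a sum of independent centered vectors $\eta^{(i)}$, one for each block, with $|\eta^{(i)}|\le2sK^{-5/2}$. Following Lindeberg's method, we replace them one at a time by normal vectors with the same covariances. A centered normal vector $g$ satisfies $\E|g|^3=O((\E|g|^2)^{3/2})$. So, by Taylor's formula, $\E[\phi(\eta)|\cF]$ changes in total by
\[
O\Bigl(\sum_i\E\bigl[|\eta^{(i)}|^3\,\big|\,\cF\bigr]\Bigr)=O(K^{-3/2}\tr\Sigma_\cF).
\]
The mean of this error is $O(K^{-1/2})$.

Next we replace $\cN(0,\Sigma_\cF)$ by $\cN(0,\Sigma)$. Along the segment joining the two covariances, the mean of $\phi$ has as its derivative the mean of $\frac12\tr((\Sigma-\Sigma_\cF)\nabla^2\phi)$. So this step costs $O(\|\Sigma_\cF-\Sigma\|_1)$. Now $\Sigma_\cF=\sum_{a\le s}H_aQ_a$, where $H_a$ is the number of blocks of size $a$, and $Q_a$ is the covariance matrix of the vector $(L_k(a)/\sqrt{\la_k})_{k\le K}$ computed in $T_a$. As $L_k(a)\le a$ and $\E[L_k(a)]\le a\pi_k$,
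\[
\|Q_a\|_1=\tr Q_a\le\sum_{k\le K}a^2\pi_k/\la_k=O(K^5/n).
\]
For a shape $\tau$ with $|\tau|\le s$, let $f(\tau)$ be $\mathbf 1(|\tau|=a)$ minus the number of children of the root whose subtrees have size $a$. For larger $\tau$, let $f(\tau)=0$. Then $H_a=\sum_vf(T_n^v)$ and $|f|\le s$, so $\Var H_a=O(s^4n)$ by Lemma \ref{ES}. Hence $\E\|\Sigma_\cF-\Sigma\|_1=O(K^8/\sqrt n)$. These bounds do not depend on $D$, and therefore
\begin{equation}\label{clt}
\dtv\bigl(\sqrt\eps\,\eta+\sqrt{1-\eps}\,Z,\ \cN(0,I+\eps(\Sigma-I))\bigr)\to0.
\end{equation}

{\bf (c)} By \eqref{condmean} and the law of total covariance, $\Sigma$ differs by $O(1)$ in $\|\cdot\|_1$, and hence in $\|\cdot\|_2$, from the symmetric matrix with entries
\[
\frac{\Cov(L_j,L_k)}{\sqrt{\la_j\la_k}}=\sqrt{\frac{c_k}{c_j}}\Bigl(1+O\Bigl(\frac1{k+1}\Bigr)\Bigr)+O\Bigl(\frac{\pi_j\pi_k}{\sqrt{c_jc_k}}\Bigr),\qquad j\le k.
\]
By Theorem \ref{mean}, both error terms are square summable over $j\le k$. The same theorem gives
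\[
\sum_{j\le k-2}\frac{c_k}{c_j}=O(k^{-2}),\qquad \sqrt{\frac{c_k}{c_{k-1}}}=(2k)^{-1/2}+O(k^{-3/2}).
\]
Thus $\|\Sigma-I-A\|_2=O(1)$, where $A_{k-1,k}=A_{k,k-1}=(2k)^{-1/2}$ and all other entries of $A$ vanish. The matrix $A$ has operator norm at most $2$, and $\|A\|_2^2=\sum_{k=1}^K1/k$. Consequently, the eigenvalues $a_i$ of $\eps(\Sigma-I)$ satisfy
\[
\max_i|a_i|\to0,\qquad\sum_ia_i^2\to x^2.
\]

In an orthonormal eigenbasis, the logarithm of the density of $\cN(0,I+\eps(\Sigma-I))$ with respect to $\cN(0,I)$, evaluated at $Z$, is
\[
\ell=\frac12\sum_i\Bigl(\frac{a_iZ_i^2}{1+a_i}-\log(1+a_i)\Bigr).
\]
By Lyapunov's theorem, $\ell$ converges in law to $\cN(-\sigma^2/2,\sigma^2)$ with $\sigma^2=x^2/2$. The distance between the two normal laws is $\E[(1-e^\ell)_+]$. It tends to $\PP(|Z_0|\le\sigma/2)=\erf(x/4)$. Together with \eqref{xieta} and \eqref{clt}, this proves the lemma.
\end{proof}

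We also need some standard bounds. First,
\begin{equation}\label{po}
\dtv(\Bin(m,\eps),\Po(m\eps))\le\eps,\qquad\dtv(\Po(a),\Po(b))\le|\sqrt a-\sqrt b|.
\end{equation}
The former is in \cite{BH}. The latter holds because the Hellinger affinity of the two laws is $\exp(-(\sqrt a-\sqrt b)^2/2)$. Second, let $W$ be binomial or Poisson with variance $\sigma^2$, and let $U$ be an independent uniform variable on $(-1/2,1/2)$. The local limit theorem in total variation (see \cite[Chapter 7]{CGS}) gives
\begin{equation}\label{llt}
\dtv\bigl(W+U,\cN(\E W,\sigma^2)\bigr)=O(1/\sigma).
\end{equation}
Third, $\dtv(\cN(\mu,\sigma^2),\cN(\mu,\tau^2))=O(|\sigma^2/\tau^2-1|)$.

\begin{proof}[Proof of Theorem \ref{indep}]
Retain each vertex of $T_n$ independently with probability $\eps$, and let $Y_k$ count the retained vertices of rank $k$. Given $T_n$, the $Y_k$ are independent, with laws $\Bin(X_k,\eps)$. Let $\Pi_k$ be independent $\Po(\eps\la_k)$ variables, independent of everything else. We first show that
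\begin{equation}\label{YPi}
\dtv\bigl((Y_k)_{k\ge0},(\Pi_k)_{k\ge0}\bigr)\to\erf(x/4).
\end{equation}

{\bf (a)} Put $\Delta_k=\dtv(\Bin(X_k,\eps),\Po(\eps\la_k))$. By \eqref{po} and Lemma \ref{second}, for $K<k\le K+5$,
\[
\E[\Delta_k]\le\eps+\sqrt{\eps/\la_k}\ \E|X_k-\la_k|=O(\sqrt\eps).
\]
For $k>K+5$ we use $\Delta_k\le\eps(X_k+\la_k)$. Since $n\om_{K+6}\le1$, Theorem \ref{mean} and \eqref{edge} give $\sum_{k>K+5}\E[\Delta_k]=O(\eps)$. So we can replace all $Y_k$ with $k>K$ by $\Pi_k$, at a cost of $O(\sqrt\eps)$. It remains to compare the coordinates $k\le K$.

{\bf (b)} Add independent copies $U_k$ of $U$ to these coordinates. Rounding undoes this step, so the distance is unchanged. Given $T_n$, the law of $Y_k+U_k$ is within
\[
O\bigl((\eps\la_k)^{-1/2}+|X_k-\la_k|/\la_k\bigr)
\]
of $\cN(\eps X_k,\eps(1-\eps)\la_k)$. This follows from \eqref{llt} and the third bound if $X_k\ge\la_k/2$, and is trivial otherwise. The expected sum of these errors over $k\le K$ is $O(\eps^{-1/2}K^{-3/2})=o(1)$. Hence the vector with coordinates $(Y_k+U_k-\eps\la_k)/\sqrt{\eps\la_k}$ is within $o(1)$ of $\sqrt\eps\,\xi+\sqrt{1-\eps}\,Z$. Likewise, the vector formed from the $\Pi_k$ is within $o(1)$ of $Z$. Lemma \ref{gauss} now gives \eqref{YPi}.

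{\bf (c)} The two sequences in the definition of $d_n(r)$ are exchangeable. So $d_n(r)$ is also the distance between their vectors of rank counts. Let $W$ be a $\Bin(n,\eps)$ variable, and let $Y'$ be the count vector of $W$ independent draws from $\{c_k\}$. A count vector determines the sample size, so $\dtv(Y,Y')=\E[d_n(W)]$, where $d_n(0):=0$. Taking $\Po(n\eps)$ draws instead produces $\Pi$, so $\dtv(Y',\Pi)\le\eps$ by \eqref{po}. Thus, for every fixed $x>0$,
\[
\E[d_n(W)]\to\erf(x/4).
\]
Now $d_n(r)$ is nondecreasing in $r$, and $W/(n\eps)\to1$ in probability. Suppose that $r\sqrt{\log\log n}/n\to y\in[0,\infty]$ along a subsequence. Then $\limsup d_n(r)\le\erf(x/4)$ for every $x>y$, and $\liminf d_n(r)\ge\erf(x/4)$ for every $x\in(0,y)$. Hence $d_n(r)\to\erf(y/4)$. Every subsequence of a sequence $r=r(n)$ has a further subsequence of this kind, so the convergence is uniform.
\end{proof}

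{\bf Note.} The error in Theorem \ref{indep} is additive. The theorem locates the threshold and gives its profile, but it does not give the order of $d_n(r)$ far below the threshold.

\begin{thebibliography}{99}
\bibitem{Al} D. Aldous, Asymptotic fringe distributions for general families of random trees, {\em Ann. Appl. Probab.} {\bf 1} (1991), 228--266.
\bibitem{BH} A. D. Barbour and P. Hall, On the rate of Poisson convergence, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 95} (1984), 473--480.
\bibitem{Bo} M. B\'ona, $k$-protected vertices in binary search trees, {\em Adv. Appl. Math.} {\bf 53} (2014), 1--11.
\bibitem{BP17} M. B\'ona and B. Pittel, On a random search tree: asymptotic enumeration of vertices by distance from leaves, {\em Adv. Appl. Probab.} {\bf 49} (2017); arXiv:1412.2796.
\bibitem{BP} M. B\'ona and B. Pittel, Random plane increasing trees: asymptotic enumeration of vertices by distance from leaves, {\em Random Structures Algorithms} {\bf 63} (2023); arXiv:2108.04989.
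\bibitem{CD} X. S. Cai and L. Devroye, A study of large fringe and non-fringe subtrees in conditional Galton--Watson trees, arXiv:1602.03850.
\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, {\em Normal Approximation by Stein's Method}, Springer, 2011.
\bibitem{DGZ} L. Devroye, M. K. Goh and R. Y. Zhao, On the peel number and the leaf-height of Galton--Watson trees, {\em Combin. Probab. Comput.} {\bf 32} (2023).
\bibitem{DJ} L. Devroye and S. Janson, Protected nodes and fringe subtrees in some random trees, {\em Electron. Commun. Probab.} {\bf 19} (2014); arXiv:1310.0665.
\bibitem{Fu} M. Fuchs, Limit theorems for subtree size profiles of increasing trees, {\em Combin. Probab. Comput.} {\bf 21} (2012).
\bibitem{HSW} C. Heuberger, S. J. Selkirk and S. Wagner, The distribution of the maximum protection number in simply generated trees, arXiv:2305.09427.
\bibitem{HJS} C. Holmgren, S. Janson and M. \v{S}ileikis, Multivariate normal limit laws for the numbers of fringe subtrees in $m$-ary search trees and preferential attachment trees, arXiv:1603.08125.
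\bibitem{KV} I. Kortchemski and L. Vetter, Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping, arXiv:2607.22291.
\bibitem{St} J. M. Steele, An Efron--Stein inequality for nonsymmetric statistics, {\em Ann. Statist.} {\bf 14} (1986), 753--758.
\bibitem{SKHK} H. Stepanyants, P. L. Krapivsky, H. Hartle and D. Krioukov, The rank and layer distributions in random recursive trees, arXiv:2608.04303.
\end{thebibliography}

\end{document}
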